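\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\lxi}{\mathcal{L}_\xi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ub}{\bar{\mathbf{U}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Vt}{\widetilde{\mathbf{V}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
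\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Large-period waves near the FHN heteroclinic loop]
{A Short Proof of Nonlinear Stability for Large-Period Waves near the
FitzHugh--Nagumo Heteroclinic Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the bistable FitzHugh--Nagumo equation, periodic traveling waves of
arbitrarily large period bifurcate from a loop formed by a front and a back.
Li, Wang, Wu and Yu showed that these waves are nonlinearly stable under
localized perturbations. We give a short proof of their theorem, starting from
the same known properties of the front and the back. First, we obtain diffusive
spectral stability from the characteristic polynomial of a product of four
$3\times3$ matrices, with no Lin--Sandstede reduction. Second, we obtain
nonlinear stability from a cubic polynomial substitution and one contraction
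mapping. The spatial variable is never changed, so no derivative is lost and no
damping estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider the FitzHugh--Nagumo (FHN) equation in a frame moving with speed $c>0$,
\begin{equation}\label{FHN}
\begin{cases}
u_t=u_{xx}-cu_x+f(u)-w,\\
w_t=-cw_x+\epsilon(u-\gamma w),
\end{cases}
\qquad f(u)=u(1-u)(u-a),
\end{equation}
where $x\in\R$ and $\gamma>0$. We fix $a\in(0,\frac12)$ and a sufficiently small
$\epsilon>0$, and write $\U=(u,w)^t$. Traveling waves are steady states of
\eqref{FHN}. With $p=(u,v,w)^t$ and $\mu=(\gamma,c)$, they solve
\begin{equation}\label{ode}
p'=F(p,\mu):=\Big(v,\ cv-f(u)+w,\ \frac{\epsilon}{c}(u-\gamma w)\Big)^t .
\end{equation}
At a parameter value $\mu_*$, this system has a loop consisting of a front $h_1$
from an equilibrium $e_1$ to an equilibrium $e_2$ and a back $h_2$ from $e_2$ to
$e_1$; see \cite{Den} and Section \ref{Sloop}. We study the periodic orbits that
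run once around this loop.

\begin{definition}\label{close}
A $T$-periodic solution $p$ of \eqref{ode} is \emph{$\delta$-close to the loop}
if $|\mu-\mu_*|<\delta$ and an interval of length $T$ can be cut into two
intervals $I_1,I_2$ such that, for some $x_1<x_2$ and $j=1,2$,
\[
[x_j-\delta^{-1},x_j+\delta^{-1}]\subset I_j,\qquad
|p(x)-h_j(x-x_j)|<\delta\quad\text{on } I_j .
\]
\end{definition}

Such orbits exist for every $\delta>0$ by heteroclinic bifurcation theory
\cite{CDT,Lin}. They include the large-period waves of Li, Wang, Wu and Yu
\cite{LWWY}, for which $x_j$ is the midpoint of $I_j$.

Let $\Ub=(\phi,\psi)^t$ be the steady state of \eqref{FHN} given by $p$. Then
$\U=\Ub+\Vt$ solves \eqref{FHN} exactly when $\Vt=(\tilde u,\tilde w)^t$ solves
\begin{equation}\label{semi}
(\partial_t-\ml)\Vt=\N(\Vt),
\end{equation}
where
\[
\ml=\begin{pmatrix}\partial_x^2-c\partial_x+f'(\phi)&-1\\
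\epsilon&-c\partial_x-\epsilon\gamma\end{pmatrix},\qquad
\N(\Vt)=\begin{pmatrix}(1+a-3\phi)\tilde u^2-\tilde u^3\\0\end{pmatrix}.
\]

\medskip
\noindent\textbf{Notation.}
Function spaces are taken over $\R$, except that $H^m_{per}$ consists of
$T$-periodic functions. We use the same symbols for spaces of scalar and of
vector functions, and put $\hat g(\xi)=\int e^{-i\xi x}g(x)\,dx$. We write
$A\lesssim B$ for $A\le CB$.

\subsection{Diffusive spectral stability}
For $|\xi|\le\pi/T$, the Bloch operator $\lxi=e^{-i\xi x}\ml e^{i\xi x}$ acts on
$H^m_{per}$ with domain $H^{m+2}_{per}\times H^{m+1}_{per}$. It depends
analytically on $\xi$ and has compact resolvent. Its generalized eigenfunctions
are smooth, so its spectrum does not depend on $m$. We use Schneider's stability
condition \cite{Sch} in the following form.

\begin{definition}
The wave $\Ub$ is \emph{diffusively spectrally stable} if
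\begin{enumerate}
\item[(D1)] $\la\in\sigma(\lxi)$ and $\Re\la\ge0$ imply $(\la,\xi)=(0,0)$;
\item[(D2)] the eigenvalue $0$ of $\ml_0$, with eigenfunction $\Ub'$, is
algebraically simple;
\item[(D3)] its continuation is $\la_c(\xi)=ib\xi-d\xi^2+O(|\xi|^3)$ with
$b\in\R$ and $d>0$.
\end{enumerate}
\end{definition}

The spectra of long periodic waves near a pulse were analyzed by Gardner
\cite{Gar} and by Sandstede and Scheel \cite{SS}. The Lin--Sandstede reduction of
\cite{SS} was carried over to heteroclinic loops in \cite{LWWY}. For FHN wave
trains in other regimes, see \cite{ACRS2,Esz}.

\subsection{Nonlinear stability}
Diffusive decay is too slow to control a general quadratic term, so any stability
proof has to expose a cancellation. Schneider \cite{Sch} did this with mode
filters and renormalization, and Gallay and Scheel \cite{GS} and Scheel and Wu
\cite{SW} did it with normal forms. The proofs for the FHN equation
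\cite{AR,ACRS,LWWY} follow Johnson and Zumbrun \cite{JZ} and study
$\U(t,x-\varphi(t,x))-\Ub(x)$ for a suitable phase $\varphi$. This function solves
a quasilinear equation. The lost derivatives are recovered from tame or damping
estimates for a second perturbation variable, as in \cite{HJPR,Zum}.

We prove the following result, which contains the main theorem of \cite{LWWY}.

\begin{theorem}\label{main}
There is $\delta>0$ such that every wave $\Ub$ that is $\delta$-close to the loop
admits constants $M,\varepsilon_0>0$ with the following property. Let
$\V_0\in L^1\cap(H^5\times H^4)$ and
$E_0:=\|\V_0\|_{L^1\cap H^4}<\varepsilon_0$. Then \eqref{FHN} has a unique global
solution $\U=\Ub+\Vt$ with
\[
\Vt\in C([0,\infty),H^5\times H^4)\cap C^1([0,\infty),H^3\times H^3),
\qquad \Vt(0)=\V_0 .
\]
Moreover, there is $\varphi\in C^1([0,\infty),H^4)$ with $\varphi(0)=0$ such that,
for all $t\ge0$,
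\begin{align}
\|\U(t)-\Ub\|_{H^4}+\|\varphi(t)\|_{L^2}&\le ME_0(1+t)^{-1/4},\label{est1}\\
\|\U(t,\cdot-\varphi(t,\cdot))-\Ub\|_{L^2}+\|\varphi_x(t)\|_{H^4}
+\|\varphi_t(t)\|_{H^4}&\le ME_0(1+t)^{-3/4}.\label{est2}
\end{align}
\end{theorem}

\subsection{Outline of the paper and ideas of the proofs}
Apart from textbook results, we use only the properties (H1)--(H4) of a single
front and back listed in Section \ref{Sloop}. These are also the starting point
of \cite{LWWY}. No result of that paper is used.

\subsubsection{Spectrum analysis}
In Section \ref{Sspec} we diagonalize the eigenvalue problem on the two long
plateaus of the wave by Levinson's method \cite{Lev}. The monodromy matrix becomes
a product of two explicit diagonal matrices and two bounded ones. We need only the
limits of the bounded factors and one small entry of each, and that entry can be
read off from the exact solution $p'$. To leading order the dispersion relation is
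\begin{equation}\label{model}
(\la+k_1)(\la+k_2)=k_1k_2e^{-i\xi T},\qquad k_1,k_2>0 .
\end{equation}
Comparing moduli shows that it has no root with $\Re\la\ge0$ except $\la=0$.

\subsubsection{Nonlinear stability}
In Section \ref{Snon} we substitute
\begin{equation}\label{ansatz}
\Vt=\W+\tfrac12\varphi^2\Ub''+\tfrac16\varphi^3\Ub''',
\end{equation}
where $\varphi$ is the critical Bloch component of $\W$, switched on in time as in
\cite{JZ}. Since $\W\approx\varphi\Ub'$, this is a Taylor truncation of the
modulated wave $\Ub(x+\varphi)$ of \cite{DSSS,Zum}, and a normal form in the spirit
of \cite{Sch,SW}. Translation invariance removes the terms $\varphi^2$ and
$\varphi^3$. One borderline term, $\varphi\varphi_x$, is left. It need not be
removed, because it is a derivative, as in Burgers' equation. To isolate it we
expand the critical eigenfunction to first order, as is also done in
\cite{AR,DSSS}.

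\section{Spectral analysis of periodic waves near the heteroclinic loop}
\label{Sspec}

\subsection{The heteroclinic loop}\label{Sloop}
The eigenvalue problem at a solution $p$ of \eqref{ode}, written for
$y=(u,u',w)^t$, is
\begin{equation}\label{evp}
y'=\big(F_p(p(x),\mu)+\la B\big)y,\qquad
B=\begin{pmatrix}0&0&0\\1&0&0\\0&0&-1/c\end{pmatrix}.
\end{equation}
For small $\epsilon$ there is $\mu_*=(\gamma_0,c(\epsilon))$, with
$\gamma_0=9/((2-a)(1-2a))$ and $c(\epsilon)\to(1-2a)/\sqrt2$ as $\epsilon\to0$, at
which the following hold. The index $j$ is taken modulo $2$.

\smallskip
\noindent\textbf{(H1)} \emph{There are two equilibria $e_1,e_2$ at which $f'=-a$.
The eigenvalues of $F_p(e_j,\mu_*)$ are real and satisfy
$\nu_j^{ss}<\nu_j^s<0<-\nu_j^s<\nu_j^u$.}

\smallskip
\noindent\textbf{(H2)} \emph{There are solutions $h_j$ of \eqref{ode} with
$h_j(-\infty)=e_j$ and $h_j(+\infty)=e_{j+1}$.}

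\smallskip
\noindent\textbf{(H3)} \emph{If $p\in\{e_1,e_2,h_1,h_2\}$, $\Re\la\ge0$ and
$\la\ne0$, then \eqref{evp} has no nonzero bounded solution on $\R$.}

\smallskip
\noindent\textbf{(H4)} \emph{Let the row vector $\Psi_j$ be a nonzero bounded
solution of $\Psi'=-\Psi F_p(h_j,\mu_*)$; it is unique up to a factor. Then}
\[
M_j:=\int_\R\Psi_jBh_j'\,dx,\qquad
S_j:=\lim_{x\to\infty}e^{-2\nu_j^sx}\,\Psi_j(-x)h_{j-1}'(x)
\]
\emph{are nonzero, and $S_j/M_j<0$.}

\smallskip
Property (H1) follows from the point symmetry of the cubic and the characteristic
equation $(\nu^2-c\nu-a)(c\nu+\epsilon\gamma)=\epsilon$. Property (H2) is due to
Deng \cite{Den}. For $p=e_j$, property (H3) holds because
$\big(\begin{smallmatrix}-\xi^2-a&-1\\ \epsilon&-\epsilon\gamma\end{smallmatrix}\big)$
has negative trace and positive determinant for all real $\xi$. For $p=h_j$, a
bounded solution therefore decays exponentially, and Yanagida \cite{Yan} proved
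that the front and the back have no eigenvalue $\la\neq0$ with $\Re\la\ge0$.
Property (H4) combines the nondegeneracy and double twist of the loop \cite{Den}
with Sandstede's computation \cite[pp.~206--207]{San}: if $\Psi_j$ is oriented so
that $S_j>0$, then $M_j<0$.

\begin{theorem}\label{spec}
There is $\delta>0$ such that every wave that is $\delta$-close to the loop is
diffusively spectrally stable.
\end{theorem}

For the proof, take any sequence of waves that are $\delta_n$-close to the loop,
with $\delta_n\to0$. It suffices to verify (D1)--(D3) for large $n$ along a
subsequence. We suppress $n$. In this section, constants are independent of $n$
unless stated otherwise, and $o(1)$ refers to $n\to\infty$. Put
\[
x_{j+2}=x_j+T,\qquad \ell_j=x_j-x_{j-1}.
\]
Then $\ell_j\to\infty$, $\ell_1+\ell_2=T$, and $p(x_j+\cdot)\to h_j$ locally
uniformly.

\subsection{The monodromy matrix}
Let $e_j(\mu)$ be the continuation of $e_j$. By (H1) there are $r,\alpha>0$ such
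that, for $|\la|<2r$ and $\mu$ near $\mu_*$,
\[
F_p(e_j(\mu),\mu)+\la B=R_jD_jR_j^{-1},\qquad
D_j=\diag(\nu_j^u,\nu_j^s,\nu_j^{ss}),
\]
where $R_j^{\pm1}$ and $D_j$ are bounded analytic functions of $(\la,\mu)$ and
\begin{equation}\label{gaps}
\Re\nu_j^{ss}+2\alpha\le\Re\nu_j^s\le-2\alpha,\qquad
\Re(\nu_j^u+\nu_j^s)\ge2\alpha,\qquad
|\nu_j^s(\la)-\nu_j^s(0)|\le\alpha .
\end{equation}

\begin{lemma}\label{lev}
For $|\la|<2r$, equation \eqref{evp} has a fundamental matrix $Y_j(x,\la)$,
analytic in $\la$, such that on $[x_{j-1},x_j]$
\[
Y_j=R_jZ_j(x,\la)e^{D_j(x-x_j)},\qquad |Z_j^{-1}|\lesssim1,\qquad
|Z_j-I|\lesssim\varrho(x):=e^{-\alpha(x-x_{j-1})}+e^{-\alpha(x_j-x)} .
\]
\end{lemma}

\begin{proof}
Let $I_X=[x_{j-1}+X,x_j-X]$. Since $\varrho(s)\le e^{\alpha|x-s|}\varrho(x)$,
\begin{equation}\label{conv}
\int_{I_X}e^{-2\alpha|x-s|}\varrho(s)\,ds\le\frac2\alpha\varrho(x).
\end{equation}
Given $\eta>0$, we can fix $X$ so that $q=p-e_j(\mu)$ satisfies $|q|\le\eta$ on
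$I_X$ for large $n$. Apply variation of constants, from the left end for the stable
components and from the right end for the unstable one. This gives
\[
|q(x)|\le C_X\varrho(x)+C\eta\int_{I_X}e^{-2\alpha|x-s|}|q(s)|\,ds,\qquad x\in I_X.
\]
For small $\eta$, \eqref{conv} yields $|q|\lesssim\varrho$ on $I_X$, and hence on
$[x_{j-1},x_j]$.

The equation for $Z=Z_j$ is therefore $Z'=D_jZ-ZD_j+QZ$ with $|Q|\lesssim\varrho$.
Writing $D_j=\diag(d_1,d_2,d_3)$, we solve it on $I_X$ in the form
\[
Z_{lm}(x)=\delta_{lm}+\int_{s_{lm}}^xe^{(d_l-d_m)(x-s)}(QZ)_{lm}(s)\,ds .
\]
Here $s_{lm}$ is the right end of $I_X$ if $l<m$, the left end if $l>m$, and the
midpoint if $l=m$. Each integral is at most $C\varrho(x)\sup|Z|$, with $C$
independent of $X$. This follows from \eqref{gaps} and \eqref{conv} if $l\ne m$,
and by direct integration if $l=m$. Since $\varrho\le2e^{-\alpha X}$ on $I_X$, for
a larger fixed $X$ the contraction principle gives a solution, analytic in $\la$,
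with $|Z-I|\le C\varrho\le\frac12$. Continuing it over the two remaining intervals
of length $X$ changes only the constants.
\end{proof}

Take $Y_{j+2}(x,\la)=Y_j(x-T,\la)$, and define $G_j(\la)$ by
$Y_j=Y_{j+1}e^{D_{j+1}\ell_{j+1}}G_j$. Evaluation at $x_j$ shows that $G_j$ is
bounded. If a solution of \eqref{evp} is written as $y=Y_jy_j$, its coordinate
vectors satisfy
\begin{equation}\label{transfer}
y_{j+1}=e^{D_{j+1}\ell_{j+1}}G_jy_j .
\end{equation}
Thus the period map of \eqref{evp} is conjugate to
\[
\M(\la)=e^{D_1\ell_1}G_2\,e^{D_2\ell_2}G_1,
\]
and $\la\in\sigma(\lxi)$ if and only if $\det(e^{i\xi T}-\M(\la))=0$. Set
\[
k_j=-\frac{S_j}{M_j}e^{\nu_j^s(0)\ell_j}>0,\quad k=k_1+k_2,\quad
\Omega(\la)=e^{\nu_1^u\ell_1+\nu_2^u\ell_2},\quad
\omega(\la)=e^{\nu_1^s\ell_1+\nu_2^s\ell_2}.
\]
From \eqref{gaps} we obtain, for $|\la|\le r$,
\begin{equation}\label{sizes}
e^{-\nu_j^u\ell_j}=o(k),\qquad |\omega(\la)|\le e^{-2\alpha T},\qquad
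\omega(\la)=\omega(0)e^{O(|\la|T)}.
\end{equation}

\begin{prop}\label{expand}
Along a subsequence, and for a suitable normalization of $\Psi_1,\Psi_2$, the
analytic function $E(\la,z):=-\det(z-\M(\la))/(M_1M_2z^2\Omega(\la))$ satisfies
\begin{equation}\label{E}
E(\la,z)=\la^2(1+\vartheta)+k\la(1+\vartheta)+k_1k_2(1+\vartheta)
-k_1k_2\frac{\omega(\la)}{\omega(0)}\big(z^{-1}+\vartheta\big).
\end{equation}
Each $\vartheta$ denotes a term $o(1)+O(|\la|)$, uniformly for $|\la|\le r$ and
$\frac12\le|z|\le2$.
\end{prop}

\begin{proof}
\textbf{Step 1: the limit of $G_j$.}
By Lemma \ref{lev}, Montel's theorem and continuous dependence, along a subsequence
\[
Y_j(x_j+\cdot,\la)\to Y_j^-(\cdot,\la),\qquad
Y_{j+1}(x_j+\cdot,\la)e^{D_{j+1}\ell_{j+1}}\to Y_j^+(\cdot,\la)
\]
locally uniformly in $x$ and in $|\la|<2r$. The limits are fundamental matrices of
\eqref{evp} at $(h_j,\mu_*)$, and
\begin{equation}\label{jost}
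Y_j^-=R_j\big(I+O(e^{\alpha x})\big)e^{D_jx}\quad(x\le0),\qquad
Y_j^+=R_{j+1}\big(I+O(e^{-\alpha x})\big)e^{D_{j+1}x}\quad(x\ge0).
\end{equation}
Hence $G_j\to G_j^\infty:=(Y_j^+)^{-1}Y_j^-$. Let $g_j$ and $g_j^\infty$ be the
$(1,1)$ entries of these matrices. Then $g_j^\infty=\chi\eta$, where $\chi$ is the
first row of $(Y_j^+)^{-1}$ and $\eta$ is the first column of $Y_j^-$.

Now take $\la=0$. The solutions that decay at $-\infty$ are the multiples of $\eta$.
After rescaling the first column of $R_j$ by a constant, we have $\eta=h_j'$. Both
$\chi$ and $h_j'$ decay at $+\infty$, so $g_j^\infty(0)=0$. Thus $\chi$ is a
combination of the last two rows of $(Y_j^-)^{-1}$. These decay at $-\infty$, so we
may take $\Psi_j=\chi$. Inserting \eqref{jost} into the definition of $S_j$ gives
\begin{equation}\label{S}
S_j=G_j^\infty(0)_{12}\,G_{j-1}^\infty(0)_{21}.
\end{equation}
Differentiating \eqref{evp} and its adjoint in $\la$ gives
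$(\chi\eta_\la)'=\chi B\eta=-(\chi_\la\eta)'$. By \eqref{jost} and Cauchy's
estimate, $\chi\eta_\la$ vanishes at $-\infty$ and $\chi_\la\eta$ vanishes at
$+\infty$. This yields the familiar formula
\begin{equation}\label{mel}
(g_j^\infty)'(0)=(\chi\eta_\la+\chi_\la\eta)|_{x=0}=M_j .
\end{equation}

\textbf{Step 2: the value $g_j(0)$.}
We apply \eqref{transfer} to the periodic solution $y=p'$ at $\la=0$. Since
$p'(x_j)\to h_j'(0)$, we have $y_j\to(1,0,0)^t$. The last two rows of
\eqref{transfer} then give
\[
(y_j)_2=e^{\nu_j^s\ell_j}\big(G_{j-1}^\infty(0)_{21}+o(1)\big),\qquad
(y_j)_3=O(e^{\nu_j^{ss}\ell_j})=o(k).
\]
The first row gives $(G_jy_j)_1=O(e^{-\nu_{j+1}^u\ell_{j+1}})=o(k)$. By \eqref{S},
this says $g_j(0)(1+o(1))+S_je^{\nu_j^s\ell_j}=o(k)$. Therefore
\begin{equation}\label{g0}
g_j(0)=M_jk_j+o(k).
\end{equation}

\textbf{Step 3: the characteristic polynomial.}
We have
\[
\det(z-\M)=z^3-z^2\tr\M+z\tr(\wedge^2\M)-\det\M .
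\]
In each of the diagonal matrices $e^{D_j\ell_j}$ and $\wedge^2e^{D_j\ell_j}$, the
first entry dominates. So \eqref{gaps} and \eqref{sizes} give, uniformly for
$|\la|\le r$,
\[
A(\la):=\frac{\tr\M}{\Omega}=g_1g_2+o(k),\qquad
\frac{\tr(\wedge^2\M)}{\Omega\,\omega}=m_1m_2+o(1),\qquad
\frac{1+|\det\M|}{|\Omega\,\omega|}=o(1),
\]
where $m_j$ is the upper left $2\times2$ minor of $G_j$. Since
$m_j(0)\to-G_j^\infty(0)_{12}G_j^\infty(0)_{21}$, identity \eqref{S} gives
$m_1m_2=S_1S_2+\vartheta$. Also $S_1S_2\omega(0)=M_1M_2k_1k_2$. Hence
\[
E(\la,z)=\frac{A(\la)}{M_1M_2}
-k_1k_2\frac{\omega(\la)}{\omega(0)}\big(z^{-1}+\vartheta\big).
\]
It remains to expand $A$, which is bounded on $|\la|<2r$. Since $p'$ is periodic,
$E(0,1)=0$, and so $A(0)=M_1M_2k_1k_2(1+o(1))$. Cauchy's estimate, \eqref{mel} and
\eqref{g0} give
\[
A'(0)=g_1'(0)g_2(0)+g_1(0)g_2'(0)+o(k)=M_1M_2k+o(k).
\]
Finally, $A\to g_1^\infty g_2^\infty$ gives $\frac12A''(0)\to M_1M_2$. Taylor's
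formula yields \eqref{E}.
\end{proof}

\subsection{Locating the spectrum}
We first deal with large $\la$.

\begin{lemma}\label{high}
For each wave and each integer $m\ge0$ there are $\Lambda,C$ such that
$\|(\la-\lxi)^{-1}\|\le C$ on $H^m_{per}$ whenever $\Re\la\ge0$, $|\la|\ge\Lambda$
and $|\xi|\le\pi/T$. For $m=0$, the number $\Lambda$ depends only on upper bounds
for $c$, $1/\gamma$ and $\|\phi\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The equation $(\la-\lxi)(u,w)^t=(f_1,f_2)^t$ reads
\[
u=K_1(f'(\phi)u-w+f_1),\qquad w=K_2(\epsilon u+f_2).
\]
Here $K_1$ and $K_2$ are Fourier multipliers with symbols $(\la+s^2+ics)^{-1}$ and
$(\la+\epsilon\gamma+ics)^{-1}$, where $s\in\xi+\frac{2\pi}{T}\mathbb Z$. For
$\Re\la\ge0$ we have $\|K_2\|\le(\epsilon\gamma)^{-1}$. If also $|\la|$ is large,
\[
|\la+s^2+ics|\ge(|\la|+s^2)/\sqrt2-c|s|\ge|\la|/2,
\]
so $\|K_1\|\le2/|\la|$. Eliminate $w$ and solve for $u$ by a Neumann series.
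\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
\textbf{Step 1: the critical curve.}
We may assume $k_1/k\to\theta\in[0,1]$. Put $\kappa=k_1k_2/k$. Then
$\kappa\le\sqrt{k_1k_2}\lesssim e^{-\alpha T}$, so $\kappa T\to0$. By \eqref{sizes}
and \eqref{E},
\begin{equation}\label{limit}
\frac{E(\kappa\zeta,e^{i\tau})}{k_1k_2}\longrightarrow
(1+\theta\zeta)\big(1+(1-\theta)\zeta\big)-e^{-i\tau},
\end{equation}
uniformly for bounded $\zeta$ and $|\Im\tau|\le\frac12$. Near $(0,0)$ the zeros of
the limit are simple and lie on the curve
\[
\zeta_\infty(\tau)=-i\tau-\big(\tfrac12-\theta(1-\theta)\big)\tau^2+O(\tau^3).
\]
By Rouch\'e's theorem, in a neighborhood of $(0,0)$ independent of $n$, the zeros
of the left side are simple in $\zeta$ and form an analytic curve $\zeta_n(\tau)$.
Moreover $\zeta_n\to\zeta_\infty$ with all derivatives. We have $\zeta_n(0)=0$
because $E(0,1)=0$. For real $\tau$ we have
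$\zeta_n(-\tau)=\overline{\zeta_n(\tau)}$ because $\ml$ is real, so $\Re\zeta_n$ is
even. Since $\theta(1-\theta)\le\frac14$, there is $\tau_0>0$ such that, for large
$n$,
\begin{equation}\label{tangent}
\Re\zeta_n(\tau)\le-\tau^2/8\qquad\text{for }-\tau_0\le\tau\le\tau_0 .
\end{equation}

Suppose $0$ were not a simple eigenvalue of $\ml_0$. Then either
$\dim\ker(\M(0)-I)\ge2$, or $\ml_0\V_1=\Ub'$ for some periodic $\V_1$. In the second
case, $\Ub'+\la\V_1$ is periodic and solves the eigenvalue problem up to
$O(\la^2)$. In both cases $\det(\M(\la)-I)=O(\la^2)$, whereas the zero is simple.
This proves (D2). Now (D3) follows from \eqref{tangent}, since
$\la_c(\xi)=\kappa\zeta_n(\xi T)$.

\textbf{Step 2: the rest of the spectrum.}
Suppose that, along a subsequence, there are $(\la,\xi)\ne(0,0)$ with
$\la\in\sigma(\lxi)$ and $\Re\la\ge0$. By Lemma \ref{high} we may assume
$\la\to\la_\infty$. The corresponding solution $y$ of \eqref{evp} has periodic
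modulus. Normalize it by $\max|y|=|y(s_n)|=1$. Along a subsequence, $y(s_n)$
converges and $p(s_n)$ tends to a point of the closed loop. Then $p(s_n+\cdot)$
tends to some $e_j$ or to a translate of some $h_j$, and $y(s_n+\cdot)$ tends to a
nonzero bounded solution of the limiting equation. By (H3), $\la_\infty=0$.

For $\Re\la\ge0$ we have $|\la+k|\ge(|\la|+k)/\sqrt2$. So \eqref{E} and
$E(\la,e^{i\xi T})=0$ give
\[
|\la|(|\la|+k)\lesssim k_1k_2\big(1+|\omega(\la)/\omega(0)|\big).
\]
The right side is $O(e^{-2\alpha T})$ by \eqref{sizes}. Hence $\la T\to0$ and
$\omega(\la)/\omega(0)\to1$. The same inequality now gives $|\la|\lesssim\kappa$.
By \eqref{limit}, every limit point $(\zeta,\tau)$ of $(\la/\kappa,\xi T)$ satisfies
\[
(1+\theta\zeta)\big(1+(1-\theta)\zeta\big)=e^{-i\tau},\qquad
\Re\zeta\ge0,\quad \tau\in[-\pi,\pi].
\]
The left side has modulus greater than $1$ unless $\zeta=0$. So
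$(\zeta,\tau)=(0,0)$, and $\la=\kappa\zeta_n(\xi T)$ for large $n$. Then
\eqref{tangent} forces $(\la,\xi)=(0,0)$. This contradiction proves (D1).
\end{proof}

\begin{remark}
In \cite[Section 2.3]{LWWY} the term $\la^2$ of \eqref{model} is placed in the
remainder. When $k_1=k_2$ it is as large as the terms retained there. It halves the
leading value of $d$ but does not change its sign.
\end{remark}

\section{Nonlinear stability of the periodic waves}\label{Snon}

We now fix a wave satisfying (D1)--(D3). Constants may depend on it.

\subsection{Semigroup estimates}
The operator $\ml$ is a bounded perturbation of
$\diag(\partial_x^2-c\partial_x,-c\partial_x)$. So it generates a $C^0$-semigroup on
$H^m$, with domain $H^{m+2}\times H^{m+1}$. The Bloch transform
\[
\check g(\xi,x)=\sum_{l\in\mathbb Z}e^{2\pi ilx/T}\hat g(\xi+2\pi l/T)
\]
is an isomorphism from $H^m$ onto $L^2((-\pi/T,\pi/T);H^m_{per})$ and turns $\ml$
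into $\lxi$. Write $\langle q_1,q_2\rangle=\frac1T\int_0^Tq_1\cdot\overline{q_2}\,dx$.
Let $q$ be smooth and $T$-periodic, $g\in L^1\cap L^2$, and $h\in L^2$ with $\hat h$
supported in $(-\pi/T,\pi/T)$. Expanding $q$ in a Fourier series gives
\begin{equation}\label{bloch}
\langle\check g(\xi),q\rangle=\int_\R e^{-i\xi x}g\cdot\bar q\,dx,\qquad
(qh)^\vee(\xi,x)=q(x)\hat h(\xi).
\end{equation}

By (D2), (D3) and analytic perturbation theory \cite{Kato}, there is
$\xi_0\in(0,\frac{\pi}{2T})$ such that, for $|\xi|\le\xi_0$, the eigenvalue
$\la_c(\xi)$ is simple and $\Re\la_c(\xi)\le-d\xi^2/2$. Its spectral projection is
$\Pi_\xi=\langle\,\cdot\,,\widetilde\Phi_\xi\rangle\Phi_\xi$, where $\Phi_\xi$ and
$\widetilde\Phi_\xi$ are smooth in $(\xi,x)$. We normalize by $\Phi_0=\Ub'$ and
$\langle\Phi_\xi,\widetilde\Phi_0\rangle=1$. Then replacing $\xi$ by $-\xi$
conjugates both functions, and
\begin{equation}\label{Phi}
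\Phi_\xi=\Ub'+i\xi\,\Theta+O(\xi^2)\quad\text{in }H^4_{per},
\end{equation}
with $\Theta$ real, smooth and periodic.

Let $L^2_0$ be the space of scalar $L^2$ functions with Fourier support in
$[-\xi_0,\xi_0]$. All $H^m$ norms are equivalent on it. Define bounded operators
$P:L^2\to L^2_0$ and $J:L^2_0\to H^4$ by
\[
\widehat{Pg}(\xi)=\mathbf 1_{|\xi|\le\xi_0}\langle\check g(\xi),\widetilde\Phi_\xi\rangle,
\qquad (J\rho)^\vee(\xi)=\hat\rho(\xi)\Phi_\xi .
\]
Both preserve real functions. The projection $\Pi=JP$ commutes with $\ml$, and $P$
turns $e^{t\ml}$ into the Fourier multiplier $e^{t\la_c(\xi)}$. By \eqref{Phi},
\begin{equation}\label{J}
\|J\rho-\rho\Ub'-\rho_x\Theta\|_{H^4}\lesssim\|\rho_{xx}\|_{L^2}.
\end{equation}
By \eqref{bloch}, for a smooth periodic vector $q$ and $\rho_1,\rho_2\in L^2_0$,
\begin{equation}\label{P}
|\widehat{Pg}(\xi)|\lesssim\|g\|_{L^1},\qquad
\big|\big[P\big(q\,\partial_x(\rho_1\rho_2)\big)\big]^\wedge(\xi)\big|
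\lesssim|\xi|\,\|\rho_1\|_{L^2}\|\rho_2\|_{L^2}.
\end{equation}

\begin{lemma}\label{exp}
There is $\beta>0$ such that
$\|e^{t\ml}(1-\Pi)g\|_{H^4}\lesssim e^{-\beta t}\|g\|_{H^4}$ for $t\ge0$.
\end{lemma}

\begin{proof}
By the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}, a $C^0$-semigroup on a
Hilbert space decays exponentially if the resolvent of its generator exists and is
uniformly bounded on $\Re\la>0$. We apply this to $\ml-\Pi$, which agrees with $\ml$
on $\ker\Pi$. Its Bloch operators are $\lxi-\Pi_\xi$ for $|\xi|\le\xi_0$ and $\lxi$
for $\xi_0\le|\xi|\le\pi/T$. By (D1) and (D2), neither family has spectrum in
$\Re\la\ge0$. On bounded subsets of this half-plane their resolvents are uniformly
bounded, by continuity and compactness. For large $\la$, use Lemma \ref{high} and
\[
(\la-\lxi+\Pi_\xi)^{-1}=(\la-\lxi)^{-1}(1-\Pi_\xi)+(\la+1-\la_c(\xi))^{-1}\Pi_\xi .
\qedhere
\]
\end{proof}

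\subsection{The forced linear equation}
Let $\X$ be the Banach space of real $g\in C([0,\infty),H^4)$ with finite norm
\[
\|g\|_\X=\sup_{t\ge0}\Big((1+t)\|g(t)\|_{H^4}
+\big\|\widehat{Pg(t)}/m(t,\cdot)\big\|_{L^\infty}\Big),
\]
where
\[
m(t,\xi)=(1+t)^{-5/4}+\min\big\{|\xi|(1+t)^{-1/2},\,(1+t)^{-1}\big\}.
\]
Given $\V_0\in L^1\cap H^4$ and $g\in\X$, define
\begin{equation}\label{defs}
\begin{gathered}
\W(t)=e^{t\ml}\V_0+\int_0^te^{(t-s)\ml}g(s)\,ds,\qquad
\varphi=(1-e^{-t})P\W,\\
\Z=\W-\varphi\Ub'-\varphi_x\Theta,\qquad r=\varphi_t-b\varphi_x .
\end{gathered}
\end{equation}
These functions depend linearly on $(\V_0,g)$.

\begin{prop}\label{lin}
We have $\varphi\in C^1([0,\infty),L^2_0)$. With
$K=\|\V_0\|_{L^1\cap H^4}+\|g\|_\X$,
\begin{align*}
\|\varphi\|_{H^4}&\lesssim K(1+t)^{-1/4},&
\|\varphi\|_{W^{4,\infty}}&\lesssim K(1+t)^{-1/2},\\
\|\varphi_x\|_{H^4}&\lesssim K(1+t)^{-3/4},&
\|(\varphi_{xx},r,\Z)\|_{H^4}&\lesssim K(1+t)^{-1}.
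\end{align*}
\end{prop}

\begin{proof}
The function $\rho=P\W$ solves $\hat\rho_t=\la_c\hat\rho+\widehat{Pg}$, so it lies
in $C^1([0,\infty),L^2_0)$. By \eqref{P},
\[
|\hat\rho(t,\xi)|\lesssim Ke^{-d\xi^2t/2}
+K\int_0^te^{-d\xi^2(t-s)/2}m(s,\xi)\,ds .
\]
The integral over $[0,t/2]$ is $\lesssim e^{-d\xi^2t/4}(1+|\xi|\sqrt t)$. On
$[t/2,t]$ we have $m\lesssim(1+t)^{-1}$, so that part is
$\lesssim(1+t)^{-1}\min\{t,\xi^{-2}\}$. Hence
\[
|\hat\rho(t,\xi)|\lesssim\frac{K}{1+\xi^2t},\qquad|\xi|\le\xi_0 .
\]
Integrating in $\xi$, we bound $\|\hat\rho\|_{L^2}$, $\|\hat\rho\|_{L^1}$,
$\|\xi\hat\rho\|_{L^2}$ and $\|\xi^2\hat\rho\|_{L^2}$ by $CK(1+t)^{-l/4}$ with
$l=1,2,3,4$, respectively. This proves the claims on $\varphi$, $\varphi_x$ and
$\varphi_{xx}$.

Next, (D3) gives
\[
\|\rho_t-b\rho_x\|_{L^2}\lesssim\|\rho_{xx}\|_{L^2}+\|g\|_{L^2}\lesssim K(1+t)^{-1}.
\]
Since $\W=J\rho+(1-\Pi)\W$, estimate \eqref{J} and Lemma \ref{exp} give
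\[
\|\W-\rho\Ub'-\rho_x\Theta\|_{H^4}\lesssim\|\rho_{xx}\|_{L^2}+Ke^{-\beta t}
+K\int_0^t\frac{e^{-\beta(t-s)}}{1+s}\,ds\lesssim\frac{K}{1+t}.
\]
Replacing $\rho$ by $\varphi$ in these two bounds adds only terms of size
$O(Ke^{-t})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\delta$ from Theorem \ref{spec}, so that (D1)--(D3) hold.

\medskip
\noindent\textbf{Step 1: the substitution.}
Fix $\V_0$. For $g\in\X$, take $\W$ and $\varphi$ from \eqref{defs} and set
\[
\Y=\tfrac12\varphi^2\Ub''+\tfrac16\varphi^3\Ub''',\qquad
\mathcal G(g)=\N(\W+\Y)-(\partial_t-\ml)\Y .
\]
The function $\Vt=\W+\Y$ of \eqref{ansatz} will solve \eqref{semi} if
$g=\mathcal G(g)$. Insert $\W=\varphi\Ub'+\varphi_x\Theta+\Z$ and
$\varphi_t=b\varphi_x+r$. Then $\mathcal G(g)$ becomes a polynomial in
\[
\varphi,\quad\varphi_x,\quad\varphi_{xx},\quad r,\quad\Z ,
\]
with smooth periodic coefficients and no terms of degree less than two.

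\emph{The monomials $\varphi^2$ and $\varphi^3$ do not occur in it.} To see this,
set $\varphi$ equal to a constant $s$ and the other variables equal to zero. Since
$\ml\Ub'=0$, the polynomial takes the value
\[
\ml\V_s+\N(\V_s),\qquad \V_s=s\Ub'+\tfrac12s^2\Ub''+\tfrac16s^3\Ub'''.
\]
Now $\Ub(\cdot+s)-\Ub$ is an exact steady state of \eqref{semi}, and it differs from
$\V_s$ by $O(s^4)$ in $C^2$. So this value is $O(s^4)$, as claimed.

\medskip
\noindent\textbf{Step 2: the contraction.}
Let $\|g\|_\X\le E_0\le1$. We use the product estimates
\[
\|f_1f_2\|_{L^1\cap H^4}\lesssim\|f_1\|_{H^4}\|f_2\|_{H^4},\qquad
\|f_1f_2\|_{H^4}\lesssim\|f_1\|_{W^{4,\infty}}\|f_2\|_{H^4}.
\]
By Step 1, every monomial other than $\varphi\varphi_x$ contains one of the factors
in the table. Proposition \ref{lin} bounds that factor in $L^1\cap H^4$ by $CE_0^2$
times the rate shown.
\[
\begin{array}{c|c|c|c}
\varphi^4&\varphi^2\varphi_x&\varphi_x^2&
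(\text{any variable})\cdot(\varphi_{xx},\ r\text{ or a component of }\Z)\\ \hline
\rule{0pt}{13pt}(1+t)^{-3/2}&(1+t)^{-3/2}&(1+t)^{-3/2}&(1+t)^{-5/4}
\end{array}
\]
The remaining factors are bounded in $H^4$. By the first estimate in \eqref{P},
all these terms are $O(E_0^2)$ in $\X$.

The only other term is $q\varphi\varphi_x=\frac12q\,\partial_x(\varphi^2)$, with $q$
smooth and periodic. Its norm in $L^1\cap H^4$ is $\lesssim E_0^2(1+t)^{-1}$, and
the two estimates in \eqref{P} give
\[
\big|[P(q\varphi\varphi_x)]^\wedge(\xi)\big|\lesssim
E_0^2\min\big\{(1+t)^{-1},\,|\xi|(1+t)^{-1/2}\big\}.
\]
Hence $\|\mathcal G(g)\|_\X\le CE_0^2$.

Let $\tilde g$ be a second element of the same ball, with phase $\tilde\varphi$. By
linearity, the differences of the variables obey Proposition \ref{lin} with
$K=\|g-\tilde g\|_\X$. We expand the difference of each monomial one factor at a
time, except that we write
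\[
\varphi\varphi_x-\tilde\varphi\tilde\varphi_x
=\tfrac12\partial_x\big((\varphi-\tilde\varphi)(\varphi+\tilde\varphi)\big).
\]
The same estimates then give
$\|\mathcal G(g)-\mathcal G(\tilde g)\|_\X\le CE_0\|g-\tilde g\|_\X$. For small
$\varepsilon_0$, the map $\mathcal G$ is thus a contraction of the ball
$\|g\|_\X\le E_0$. Let $g$ be its fixed point.

\medskip
\noindent\textbf{Step 3: regularity and decay.}
We have $\varphi(0)=0$, so $\Y(0)=0$. Also $\Y\in C^1([0,\infty),H^m)$ for every
$m$. Hence $\Y(t)=\int_0^te^{(t-s)\ml}(\partial_s-\ml)\Y(s)\,ds$, and
$\Vt=\W+\Y\in C([0,\infty),H^4)$ satisfies
\[
\Vt(t)=e^{t\ml}\V_0+\int_0^te^{(t-s)\ml}\N(\Vt(s))\,ds .
\]
The map $\N$ is smooth on $H^3$ and Lipschitz on bounded sets. By Gronwall's
inequality, $\Vt$ is the only solution that is continuous in $H^3$. For a $C^1$
nonlinearity, a mild solution that starts in the domain of the generator is
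classical \cite[Theorem 6.1.5]{Pazy}. The domain of $\ml$ in $H^3$ is
$H^5\times H^4$, so $\Vt$ has the stated regularity.

Proposition \ref{lin} gives the required bounds on $\varphi$, $\varphi_x$ and
$\varphi_t=b\varphi_x+r$. It also gives
\begin{equation}\label{last}
\|\Vt-\varphi\Ub'\|_{H^4}=\|\varphi_x\Theta+\Z+\Y\|_{H^4}\lesssim E_0(1+t)^{-3/4}.
\end{equation}
This implies \eqref{est1}, as well as $\|\Vt_x\|_{L^\infty}\lesssim E_0(1+t)^{-1/2}$.
Finally,
\[
\U(t,x-\varphi)-\Ub(x)=\big[\Ub(x-\varphi)-\Ub(x)+\varphi\Ub'(x)\big]
+\big[\Vt(t,x-\varphi)-\Vt(t,x)\big]+\big[\Vt-\varphi\Ub'\big].
\]
By Taylor's theorem, the first two brackets have $L^2$ norm at most
\[
C\big(\|\varphi\|_{L^\infty}+\|\Vt_x\|_{L^\infty}\big)\|\varphi\|_{L^2}
\lesssim E_0^2(1+t)^{-3/4}.
\]
The third is bounded by \eqref{last}. This proves \eqref{est2} and the theorem.
\qed

\end{document}
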